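\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}

\title{The expected systole of a random surface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random Riemann surfaces, Bely\u{\i} surfaces, random cubic graphs, systole}
\subjclass[2010]{Primary: 57M50. Secondary: 53C22, 05C80}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{dff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\begin{abstract}
Petri computed the limit of the expected systole of a surface glued at random from $2N$ ideal hyperbolic triangles, and of its conformal compactification. We give a short, self-contained proof that treats the two cases together and yields a polynomial rate of convergence. It needs no count of separating circuits, no estimate of the genus and no asymptotic systolic inequality.
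\end{abstract}

\maketitle

\section{Introduction}

One way to choose a hyperbolic surface at random, due to Brooks and Makover \cite{BM}, is to pair the sides of $2N$ ideal triangles uniformly and glue them without shear. The result is an oriented surface $S_O$ with cusps. Filling in the cusps gives a closed Riemann surface $S_C$, whose components of genus at least $2$ have hyperbolic metrics of their own.

Petri \cite{Pet} determined the limit of the expected systole in both settings. Following him, let $\sys_O$ be the least length of a closed curve on $S_O$ that is not contractible in $S_C$. Let $\sys_C$ be the least length of a closed geodesic on the hyperbolic components of $S_C$. Either quantity is taken to be $0$ if there is no such curve. Other conventions are covered by Remark \ref{rem_conv}.

The limit is expressed through words in the matrices
\[
L=\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad R=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
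\]
Write $|w|$ for the number of letters of a word $w$, and $[w]$ for its class under cyclic permutation and transposition (which reverses the word and exchanges $L$ and $R$). Let $A_k$ be the set of classes of trace $k$. We prove the main theorem of \cite{Pet}, with an error term added.

\begin{thmA}
For both $\sys=\sys_O$ and $\sys=\sys_C$, as $N\to\infty$,
\[
\EE[\sys]=\sum_{k=3}^\infty 2\Bigg(\prod_{[w]\in\bigcup_{i=3}^{k-1}A_i}e^{-\frac{|[w]|}{2|w|}}\Bigg)\Bigg(1-\prod_{[w]\in A_k}e^{-\frac{|[w]|}{2|w|}}\Bigg)\cosh^{-1}\Big(\frac k2\Big)+O\big(N^{-1/30}\big).
\]
\end{thmA}

In \cite{Pet}, the terms of the series come from a Poisson limit theorem for circuits in the dual graph, proved by the method of moments. Most of the work lies in showing that these circuits stay non-contractible in $S_C$, and that limit and sum can be exchanged. This takes an enumeration of cubic graphs with a separating circuit, a concentration inequality, an enumeration of intersecting pairs of circuits, an estimate of the expected genus, Gromov's systolic inequality in large genus and a comparison theorem of Brooks \cite{Bro}. Petri and Th\"ale \cite{PT} later reproved the Poisson limit by the Chen--Stein method, for geodesics of length $o(\log\log N)$. Roig-Sanchis \cite{RS} proved an analogue of Theorem A for $3$-manifolds, in which a quantitative Poisson estimate, adapted from McKay, Wormald and Wysocka, controls the tail of the series.

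Our proof rests on three observations.
\begin{itemize}[leftmargin=0.2in]
\item[-] Large cusps can be capped off in negative curvature without changing the short closed geodesics. This compares the two systoles, and it also shows that short geodesics are non-contractible in $S_C$. Separating circuits never have to be considered.
\item[-] There are only polynomially many words of trace between $3$ and $k$. If circuits are sorted by trace throughout, and never by their number of edges, then crude union bounds make every probabilistic error a power of $k$ divided by $N$.
\item[-] The exceptional surfaces then have probability $o(N^{-1/2})$, so the elementary bound $\sys=O(\sqrt N)$ disposes of all of them at once.
\end{itemize}

The individual techniques have precedents. The cap and the maximum principle in Proposition \ref{prp_cap} follow Brooks \cite{Bro}; see Mangoubi \cite{Man} for quantitative versions. Lemma \ref{lem_area} is a form of the classical area bound of Hebda \cite{Heb} and Burago--Zalgaller. Lemma \ref{lem_words} contains weak forms of estimates of Petri and Walker \cite{PW}. Proposition \ref{prp_poisson} uses a size-bias coupling, as in the Chen--Stein method \cite{BHJ} and its applications to regular graphs (for example \cite{JP}), and concludes with a differential equation in the manner of Tikhomirov \cite{Tik}. Lemma \ref{lem_tangle} is the argument of Broder and Shamir \cite{BS}, with terminology borrowed from Friedman \cite{Fri}. The principle behind Lemma \ref{lem_cusps}, that a small cusp forces two nearby cycles, is from \cite{BM}. We prove all of these statements here. We assume only the description of the model in Section \ref{sec_geom} and textbook Riemannian geometry.

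Section \ref{sec_model} contains the model and the deterministic geometry, Section \ref{sec_circ} the probability, and Section \ref{sec_sys} the proof of Theorem A. There we also evaluate the series. Its value is $2.5062\ldots$, slightly more than the value $2.484$ reported in \cite{Pet}. All implied constants are absolute.

\section{The model}\label{sec_model}

\subsection{Partitions and cubic ribbon graphs}

Take $2N$ vertices, each with three cyclically ordered half-edges, and let $\omega$ be a uniformly random partition of the $6N$ half-edges into pairs. The pairs are the edges of a cubic graph $\Gamma$. With the vertices as triangles and the half-edges as their sides, $\omega$ also prescribes the gluing of $S_O$. This surface has area $2\pi N$ and deformation retracts onto $\Gamma$. We do not assume that it is connected.

A half-edge $h$ and a word $w$ determine a \emph{walk} $(h,w)$. It starts at the vertex of $h$, as if it had arrived through $h$. For each letter of $w$ it turns left or right accordingly and crosses one edge. The walk is \emph{closed} if its last step arrives through $h$.

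A \emph{circuit} is a connected subgraph with all degrees equal to $2$. A circuit with $m$ edges has $2m$ half-edges, and each of them starts exactly one closed walk that goes around the circuit once. The words of these walks lie in one class, so they have the same trace. We call it the \emph{trace} of the circuit.

\subsection{Geometry of the hyperbolic model}\label{sec_geom}

We use the following standard description; see \cite{BM}. Each component of $S_O$ is a quotient $G\backslash\HH$, where $G<\PSL_2(\ZZ)$ is torsion-free and of finite index, and its triangles lift to the Farey tessellation. Its half-edges correspond to the cosets $Gg$. Turning left or right corresponds to multiplying on the right by $L$ or $R$. Closed geodesics correspond, by free homotopy, to closed walks $(h,w)$ with $\tr w\geq3$, up to starting point and direction. If $\tr w=k$, the geodesic has length
\[
\ell_k=2\cosh^{-1}(k/2)<2\log k .
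\]

Let $\xi=g(\infty)$ with $g\in\PSL_2(\ZZ)$. The \emph{width} of $\xi$ is the least $a\geq1$ with $gL^ag^{-1}\in G$. Give the point $g(x+iy)$ the coordinates $t=2\pi y/a$ and $\theta=2\pi x/a$. In them the metric of $S_O$ is
\[
ds_O=\frac{\sqrt{dt^2+d\theta^2}}{t},
\]
and $z=e^{-t+i\theta}$ is a holomorphic coordinate on $S_C$ near the point $z=0$ that fills in the cusp.

\begin{dff}
The cusps of $S_O$ are \emph{$k$-large} if, for every component, the horoballs $\{t>k^{-2}\}\subset\HH$ based at the points $\xi\in\mathbb{Q}\cup\{\infty\}$ are pairwise disjoint.
\end{dff}

In that case the horoballs project to disjoint punctured disks in $S_O$. These fill in to disjoint embedded disks $\{|z|<e^{-1/k^2}\}$ in $S_C$.

\subsection{Compactification}

\begin{prp}\label{prp_cap}
Let $k$ be larger than a suitable absolute constant. Suppose that the cusps of $S_O$ are $k$-large, and that its shortest closed geodesic has length $s<2\log k$. Then every component of $S_C$ has genus at least $2$, and
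\[
\sys_O=s,\qquad \sys_C=\big(1+O(k^{-2})\big)s .
\]
\end{prp}

\begin{proof}
Fix a smooth function $\chi:\mathbb{R}\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. In each of the disks above, replace $ds_O$ by
\[
ds=\frac{\sqrt{dt^2+d\theta^2}}{f(t)},\qquad f(t)=t+\chi(kt)(\sinh t-t).
\]
This changes the metric only on the \emph{caps} $\{|z|\leq e^{-1/k}\}$. For $t\geq2/k$ we have $ds=2|dz|/(1-|z|^2)$, so $ds$ extends to a smooth conformal metric on $S_C$. In the disks its curvature is $\kappa=ff''-(f')^2$. This equals $-1$ except when $1/k\leq t\leq2/k$, where $f=O(k^{-1})$, $f'=1+O(k^{-2})$ and $f''=O(k^{-1})$. Hence
\[
\kappa=-1+O(k^{-2})<0\quad\text{on all of }S_C.
\]
By Gauss--Bonnet, all components have genus at least $2$. By Cartan--Hadamard, no closed geodesic of $ds$ is contractible.

No closed geodesic of $ds$ therefore lies inside one of the disks. The same holds for $ds_O$, because a horoball contains no complete geodesic. So a closed geodesic of either metric that meets a cap must cross the annulus $\{k^{-2}<t<k^{-1}\}$ twice. There the two metrics agree, and each crossing has length at least $\int_{k^{-2}}^{k^{-1}}dt/t=\log k$. It follows that $ds$ and $ds_O$ have exactly the same closed geodesics of length less than $2\log k$.

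In particular, the systole of $(S_C,ds)$ is $s$, and the shortest closed geodesic of $S_O$ is not contractible in $S_C$. The latter gives $\sys_O\leq s$. Conversely, a curve on $S_O$ that is not contractible in $S_C$ is neither trivial nor homotopic into a cusp. It is thus homotopic to a closed geodesic and has length at least $s$.

Finally, write $ds=e^u\,ds_C$, where $ds_C$ is the hyperbolic metric of $S_C$. The curvature equation reads $|\kappa|e^{2u}=1+\Delta_Cu$. So $|\kappa|e^{2u}\leq1$ at a maximum of $u$, and $|\kappa|e^{2u}\geq1$ at a minimum. Hence $u=O(k^{-2})$ everywhere, which gives the estimate for $\sys_C$.
\end{proof}

\subsection{A bound for all surfaces}

\begin{lem}\label{lem_area}
For every $\omega$, both $\sys_O$ and $\sys_C$ are at most $\sqrt{4\pi N}$.
\end{lem}

\begin{proof}
Let $X$ be a component of $S_O$ whose compactification $\overline X$ has positive genus. Call a closed curve on $X$ \emph{essential} if it is non-zero in $H_1(\overline X;\ZZ)$. Essential curves are homotopic to closed geodesics, of which there are finitely many below any given length. So there is a shortest essential curve $\gamma$, of length $s$ say. It is simple: otherwise it would split into two shorter loops, one of them essential.

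Cut $X$ along $\gamma$, creating boundary curves $\gamma_+$ and $\gamma_-$, and let $d$ be the distance to $\gamma_+$ in the cut surface. A path from $\gamma_+$ to $\gamma_-$ can be closed up with at most half of $\gamma$. The resulting loop has intersection number $\pm1$ with $\gamma$, so it is essential. Hence $d\geq s/2$ on $\gamma_-$.

Locally, $d$ is the minimum of the distances to finitely many geodesic lines. So for almost every $r\in(0,s/2)$, the set $\{d\leq r\}$ is a compact subsurface bounded by $\gamma_+$ and by piecewise smooth closed curves in $\{d=r\}$. The sum of these curves is homologous to $\gamma$, so one of them is essential and has length at least $s$. By the coarea formula,
\[
2\pi N\geq\int_0^{s/2}\operatorname{length}\{d=r\}\,dr\geq\frac{s^2}{2}.
\]
This bounds $\sys_O$. If $\overline X$ is hyperbolic, the holomorphic inclusion $X\to\overline X$ does not increase hyperbolic lengths, by Schwarz--Pick. This bounds $\sys_C$.
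\end{proof}

\section{Circuits on graphs}\label{sec_circ}

We will reveal the pairs of $\omega$ one at a time. Given the pairs known so far, the remaining half-edges are paired uniformly. Consequently:
\begin{equation}\label{eq_reveal}
\parbox{0.82\textwidth}{if at most $N$ pairs are known, then two given half-edges outside them are paired with conditional probability at most $1/(4N-1)\leq 1/(3N)$.}
\end{equation}

\subsection{Words of small trace}

For $k\geq2$, put
\[
W_k=\{w:3\leq\tr w\leq k\},\qquad
\Lambda_k=\sum_{w\in W_k}\frac1{2|w|}=\sum_{i=3}^k\sum_{[w]\in A_i}\frac{|[w]|}{2|w|}.
\]
In this notation, the series in Theorem A is
\begin{equation}\label{eq_series}
\Sigma=\sum_{k=3}^\infty\big(e^{-\Lambda_{k-1}}-e^{-\Lambda_k}\big)\ell_k .
\end{equation}

\begin{lem}\label{lem_words}
For $k\geq3$, the set $W_k$ has at most $k^4$ words, each with fewer than $k$ letters. Moreover, $\Lambda_k-\Lambda_{k-1}\geq1/2$.
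\end{lem}

\begin{proof}
A word is determined by its matrix: the first letter is $L$ or $R$ according as the first or the second row dominates the other, and we can remove that letter and repeat. The matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of a word in $W_k$ has non-negative entries, with $1\leq a,d\leq k$ and $1\leq bc=ad-1\leq k^2$. It is determined by $(a,d,b)$, for which there are at most $k^4$ choices.

A word $w\in W_k$ contains both letters, so some cyclic permutation of it begins with $LR$. This matrix has positive entries and trace $3$. Each further letter keeps the entries positive and raises the trace by at least $1$. So $\tr w\geq|w|+1$.

Finally, $L^{k-2}R$ has trace $k$, and its $k-1$ cyclic permutations together contribute $1/2$ to $\Lambda_k$.
\end{proof}

\subsection{The probability that there is no short circuit}

Let $Z_k$ be the number of circuits of $\Gamma$ with trace in $[3,k]$. In this subsection $k$ is given, and we call these circuits \emph{short}.

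\begin{lem}\label{lem_halfedge}
Let $3\leq k\leq N/2$. Condition $\omega$ to contain a given set of at most $k$ disjoint pairs, and let $h$ be a half-edge outside these pairs. Then $h$ lies on a short circuit with probability at most $k^4/N$.
\end{lem}

\begin{proof}
If $h$ lies on a short circuit, then for some $w\in W_k$ the walk $(h,w)$ is closed and goes around that circuit once. Fix $w$ and reveal the edges crossed in the first $|w|-1$ steps. For the event to occur, $h$ must lie on none of these edges, and must be paired with the half-edge through which the last step leaves. By \eqref{eq_reveal}, this has probability at most $1/N$. Now sum over $w$.
\end{proof}

\begin{prp}\label{prp_poisson}
For all $k\geq2$ we have $\PP[Z_k=0]=e^{-\Lambda_k}+O(k^5/N)$.
\end{prp}

\begin{proof}
We may assume that $k\geq3$ and $k^5\leq N$. Write $Z=Z_k$, $\lambda=\EE[Z]$ and $\delta=k^4/N$.

A circuit traversed according to a word $w$ of length $m$ is specified by its $m$ arrival half-edges, which lie at distinct vertices. Each circuit with $m$ edges has $2m$ traversals. Therefore
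\begin{equation}\label{eq_mean}
\lambda=\sum_{w\in W_k}\frac1{2|w|}\prod_{i=0}^{|w|-1}\frac{6N-3i}{6N-2i-1}
=\sum_{w\in W_k}\frac{1+O(|w|^2/N)}{2|w|}=\Lambda_k+O(k^5/N).
\end{equation}

Let $\alpha=\{e_1,\dots,e_m\}$ be a set of pairs that forms a short circuit, so that $m<k$. We claim that
\begin{equation}\label{eq_palm}
\big|\EE[x^{Z-1}\mid\alpha\subset\omega]-\EE[x^Z]\big|\leq5k\delta\qquad\text{for }0\leq x\leq1,
\end{equation}
where $0^0=1$. Let $\PP_i$ and $\EE_i$ refer to $\omega$ conditioned to contain $e_1,\dots,e_i$. Let $Y$ count the short circuits that share no vertex with $\alpha$. We apply Lemma \ref{lem_halfedge} three times.
\begin{enumerate}[label=(\roman*),leftmargin=0.4in]
\item We have $Z=Y$ unless one of the $3m$ half-edges at the vertices of $\alpha$ lies on a short circuit. So $|\EE_0[x^Z]-\EE_0[x^Y]|\leq3m\delta$.

\item Let $1\leq i\leq m$ and $e_i=\{a,b\}$. Sample $\omega$ from $\PP_i$. Independently, choose $c$ uniformly among the half-edges other than $a$ that lie outside $e_1,\dots,e_{i-1}$. Let $\omega'$ be the partition $\omega$ with $b$ and $c$ exchanged. Since $c$ is the partner of $a$ in $\omega'$, the map $(\omega,c)\mapsto\omega'$ is a bijection onto the partitions containing $e_1,\dots,e_{i-1}$. Thus $\omega'$ has law $\PP_{i-1}$.

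If $c=b$, nothing changes. Otherwise two pairs $\{a,b\},\{c,d\}$ are replaced by $\{a,c\},\{b,d\}$, and of these four only $\{c,d\}$ can belong to a circuit counted by $Y$. Then $Y(\omega')=Y(\omega)$ unless $c$ lies on a short circuit of $\omega$. So $|\EE_{i-1}[x^Y]-\EE_i[x^Y]|\leq\delta$.

\item If $\alpha\subset\omega$, any other circuit that meets $\alpha$ contains one of the $m$ half-edges at the vertices of $\alpha$ that $\alpha$ does not use. Unless one of these lies on a short circuit, $Z-1=Y$. So $|\EE_m[x^Y]-\EE_m[x^{Z-1}]|\leq m\delta$.
\end{enumerate}
Adding these bounds gives \eqref{eq_palm}.

Now let $\varphi(x)=\EE[x^Z]$. Summing over all $\alpha$ as above,
\[
\varphi'(x)=\sum_\alpha\PP[\alpha\subset\omega]\;\EE[x^{Z-1}\mid\alpha\subset\omega],
\]
so \eqref{eq_palm} gives $|\varphi'-\lambda\varphi|\leq5k\delta\lambda$ on $[0,1]$. Since $\varphi(1)=1$ and $\varphi(0)=\PP[Z=0]$,
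\[
\big|e^{-\lambda}-\PP[Z=0]\big|=\bigg|\int_0^1\big(e^{-\lambda x}\varphi(x)\big)'\,dx\bigg|\leq5k\delta\int_0^1\lambda e^{-\lambda x}\,dx\leq\frac{5k^5}{N}.
\]
Together with \eqref{eq_mean}, this proves the proposition.
\end{proof}

\subsection{Tangled words and large cusps}

\begin{dff}
A word $w$ is \emph{tangled} in $\Gamma$ if, for some half-edge $h$, the subgraph covered by the walk $(h,w)$ has more edges than vertices.
\end{dff}

\begin{lem}\label{lem_tangle}
A given word of $m$ letters is tangled with probability at most $3m^4/N$.
\end{lem}

\begin{proof}
We may assume that $m\leq N$. Fix $h$ and reveal edges as the walk crosses them. For the walk to cover more edges than vertices, at least two steps must reveal a new edge that ends at a vertex already visited. Before any step, the visited vertices carry at most $3m$ half-edges. By \eqref{eq_reveal}, the step therefore does this with conditional probability at most $m/N$. Summing over $h$ and over the two steps gives $6N\binom m2(m/N)^2\leq3m^4/N$.
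\end{proof}

\begin{lem}\label{lem_cusps}
For $k\geq1$, the cusps of $S_O$ are $k$-large with probability $1-O(k^{28}/N)$.
\end{lem}

\begin{proof}
Suppose that two of the horoballs of a component $G\backslash\HH$ meet. After conjugating $G$ in $\PSL_2(\ZZ)$, they are based at $\infty$ and at a reduced fraction $p/q\in(0,1]$. Let $a$ and $b$ be the widths of these points. The first horoball is $\{y>a/(2\pi k^2)\}$. The second is a Euclidean disk of diameter $2\pi k^2/(bq^2)$ tangent to the real line. As they meet,
\[
abq^2<M:=4\pi^2k^4 .
\]

The subtractive Euclidean algorithm provides a word $v$ of at most $q$ letters, depending only on $p/q$, with $v(0)=p/q$. By the definition of width, $L^a$ and $vR^bv^{-1}$ lie in $G$. The walk with word $L^avR^b$ from the trivial coset thus consists of a loop, a path and a second loop, and the fundamental group of the subgraph it covers contains both $L^a$ and $vR^bv^{-1}$. These parabolic elements have different fixed points, so that group is not cyclic. Hence the subgraph has more edges than vertices, and $L^avR^b$ is tangled.

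There are at most $M^3$ choices of $(a,b,p,q)$, and each gives a word of at most $3M$ letters. By Lemma \ref{lem_tangle}, the probability that one of these words is tangled is $O(M^7/N)$.
\end{proof}

\section{The systole in the hyperbolic model}\label{sec_sys}

\subsection{Convergence}

\begin{proof}[Proof of Theorem A]
Let $N$ be large and $K=\lceil N^{1/60}\rceil$. Let $\tau$ be the least $k$ with $Z_k>0$, or $\infty$ if there is none. Call $\omega$ \emph{good} if $\tau\leq K$, no word of $W_K$ is tangled, and the cusps of $S_O$ are $K$-large. By Proposition \ref{prp_poisson} and Lemmas \ref{lem_words}, \ref{lem_tangle} and \ref{lem_cusps},
\[
\PP[\omega\text{ is not good}]\leq e^{-(K-2)/2}+O\Big(\frac{K^5+K^8+K^{28}}{N}\Big)=O\Big(\frac{K^{28}}N\Big).
\]

Suppose that $\omega$ is good. A shortest closed geodesic of $S_O$ has length at most $\ell_\tau\leq\ell_K$, so the word of its closed walk lies in $W_K$ and is not tangled. The subgraph covered by this walk is connected, has all degrees at least $2$, and has no more edges than vertices. It is therefore a circuit, and by minimality the walk goes around it once. By the definition of $\tau$, the geodesic has length exactly $\ell_\tau$. Since $\ell_\tau<2\log K$, Proposition \ref{prp_cap} gives
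\[
\sys=\big(1+O(K^{-2})\big)\ell_\tau
\]
for both $\sys=\sys_O$ and $\sys=\sys_C$.

If $\omega$ is not good, we use that $\sys=O(\sqrt N)$ by Lemma \ref{lem_area}, and that $\ell_\tau=O(\sqrt N)$ whenever $\tau\leq K$. Altogether,
\[
\EE[\sys]=\big(1+O(K^{-2})\big)\sum_{k=3}^K\PP[\tau=k]\,\ell_k+O\big(K^{28}N^{-1/2}\big).
\]
By Proposition \ref{prp_poisson}, for $3\leq k\leq K$,
\[
\PP[\tau=k]=\PP[Z_{k-1}=0]-\PP[Z_k=0]=e^{-\Lambda_{k-1}}-e^{-\Lambda_k}+O(K^5/N).
\]
By Lemma \ref{lem_words}, the series \eqref{eq_series} converges, and its terms with $k>K$ add up to $O(e^{-K/2}\log K)$. Hence
\[
\EE[\sys]=\Sigma+O\Big(K^{-2}+\frac{K^6\log K}{N}+e^{-K/2}\log K+\frac{K^{28}}{\sqrt N}\Big)=\Sigma+O\big(N^{-1/30}\big).\qedhere
\]
\end{proof}

\begin{rem}\label{rem_conv}
A surface with a component of genus $0$ or $1$ is never good. So Theorem A holds under any convention that gives such surfaces a systole of size $O(\sqrt N)$.

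It also holds for the length of the shortest closed geodesic of $S_O$, whether or not that geodesic is contractible in $S_C$. For good $\omega$ this length is $\ell_\tau$. For any $\omega$, the letters $L$ and $R$ act as permutations of the $6N$ half-edges. So for any $h$ there are $1\leq a,b\leq6N$ such that $(h,L^aR^b)$ is closed. This word has trace $2+ab$, which gives a closed geodesic of length $O(\log N)$.
\end{rem}

\subsection{A numerical value}

We have $\tr(L^aR^b)=2+ab$ and $\tr(L^aR^bL^cR^d)=2+(a+c)(b+d)+abcd$. A product of three or more factors $L^aR^b$ with $a,b\geq1$ has trace at least $\tr((LR)^3)=18$. So up to cyclic permutation, $W_{10}$ consists of the words $L^aR^b$ with $1\leq ab\leq8$, together with $LRLR$, $L^2RLR$ and $LR^2LR$. This gives
\[
\begin{array}{c|cccccccc}
k&3&4&5&6&7&8&9&10\\\hline
\Lambda_k&0.5&1.5&2.5&4&5.25&7.25&8.25&11.25
\end{array}
\]
Summation by parts turns \eqref{eq_series} into $\Sigma=\ell_3+\sum_{k\geq3}e^{-\Lambda_k}(\ell_{k+1}-\ell_k)$. Stopping at $k=9$ gives $2.50620\ldots$. For $k\geq10$ we have $\ell_{k+1}-\ell_k<0.2$, so by Lemma \ref{lem_words} the remainder is less than $0.2\,e^{-11.25}/(1-e^{-1/2})<10^{-5}$. Therefore
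\[
\lim_{N\to\infty}\EE[\sys]=2.5062\ldots
\]
The value $2.4843$ in the arXiv version of \cite{Pet} is the sum of the terms of \eqref{eq_series} with $k\leq7$. The remainder bound stated there omits a factor $e^n$, used with $n=7$, that is present in its proof. The formula for the limit is not affected.

\end{document}
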